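\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[text={6.5in,9in},centering]{geometry}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Regular foliations and nef anti-canonical bundles]
{On regular foliations on manifolds with nef anti-canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

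\begin{abstract}
Let $X$ be a projective manifold whose anti-canonical bundle is nef of numerical
dimension $\nu$. We show that every regular foliation on $X$ contains a subfoliation
with rationally connected general leaves and corank at most $\dim X-\nu$.
This bound is sharp.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

This note establishes the following bound on how far a regular foliation on a manifold
with nef anti-canonical bundle can be from a rationally connected fibration. We write
$\nu(D)$ for the numerical dimension of a nef divisor $D$.

\begin{thm}\label{thm:intro}
Let $X$ be a complex projective manifold with $-K_X$ nef, and let $\sG$ be a regular
foliation on $X$. Then $\det(T_X/\sG)$ is nef. Moreover, there exist an almost proper map
$\varphi\colon X\dashrightarrow Y$ with rationally connected general fibers and a
foliation $\sE$ on $Y$ such that $\sG=\varphi^{-1}\sE$ and
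\[
\operatorname{rank}\sE\leqslant\dim X-\nu(-K_X).
\]
\end{thm}

Hacon and McKernan asked in \cite{HM} whether the Iitaka dimension of a nef
anti-canonical divisor is at most the dimension of the fibers of the maximal rationally
connected fibration. Ejiri and Gongyo proved that it is \cite{EG}, and the same holds for
the numerical dimension by Campana, Cao and Matsumura \cite{CCM}. For manifolds, this is
the case $\sG=T_X$ of Theorem \ref{thm:intro}, which answers the corresponding question
for regular foliations of any rank.

At the other extreme, Druel proved that regular foliations on weak Fano manifolds are
induced by smooth morphisms \cite{DruWF}. This is the case $\nu(-K_X)=\dim X$. It supports
a conjecture of Touzet \cite[Conjecture 1.2]{DruWF}, according to which regular
foliations on rationally connected manifolds have algebraic leaves. Figueredo treated
codimension one foliations on threefolds with $-K_X$ nef \cite{Fig}. More recent related
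results assume that $-K_X$ is big. They concern codimension one foliations with small
singular set on weak Fano manifolds \cite{DPPT}, and direct summands of the tangent sheaf
of a variety of Fano type \cite{Hor26}. We do not prove Touzet's conjecture when $-K_X$ is
only nef. In that case, Theorem \ref{thm:intro} bounds the number of transcendental
directions of $\sG$ by $\dim X-\nu(-K_X)$.

\medskip

A first consequence is that regular foliations of small codimension have rational curves
in their leaves.

\begin{cor}\label{cor:uniruled}
Let $X$ be a complex projective manifold with $-K_X$ nef, and let $\sG$ be a regular
foliation of codimension $q<\nu(-K_X)$. Then a general point of $X$ lies on a rationally
connected projective submanifold tangent to $\sG$, of dimension at least $\nu(-K_X)-q$.
\end{cor}

The proof also allows an invariant boundary, with no condition on its coefficients or its
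singularities.

\begin{cor}\label{cor:boundary}
Let $\sG$ be a regular foliation on a complex projective manifold $X$. Suppose that
$-(K_X+\Delta)$ is nef and big for some $\Q$-divisor $\Delta$ whose components are
invariant under $\sG$. Then $\sG$ is induced by a smooth morphism with rationally
connected fibers.
\end{cor}

\subsection*{Outline of the proof}
Set $N:=K_\sG-K_X$. We first show that $N$ is nef. For smooth morphisms this is a theorem
of Miyaoka \cite{Miy}. For weak Fano manifolds, Druel obtained it by deforming the
rational curves that generate the cone of curves \cite{DruWF}. Such curves need not exist
in our setting. Instead, we take a component $V$ of the augmented base locus of a nef
divisor $N+tA$, with $A$ ample, and estimate the slopes of the bundles of leafwise jets
along curves in $V$. If $N$ is not nef, this produces an algebraically integrable
foliation on $V$ that violates weak positivity.

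Bott's vanishing theorem then gives $\nu(N)\leqslant\operatorname{codim}\sG$. To compare
$\nu(-K_X)$ with $\nu(N)$, we use the rationally connected part $\sH$ of $\sG$ and the
pseudo-effectivity of $K_\sG-K_\sH$, both taken from \cite{DruNef,DruSP}. We apply weak
positivity over successive hyperplane sections of the space of leaves of $\sH$. The
perturbation of the boundary used in this step goes back to arguments in
\cite{DruNef,EG}.

\section{Foliations}

We fix notation here and state the known results that we use. Varieties are complex and
irreducible. We often omit pull-backs of divisors from the notation.

\subsection{Definitions}
A \emph{foliation} on a normal variety $X$ is a saturated subsheaf $\sG\subseteq T_X$
stable under the Lie bracket. Its canonical class is $K_\sG:=-c_1(\sG)$. It is
\emph{regular} if $X$ is smooth and $\sG$ is a subbundle of $T_X$. In that case $\sG$ is
locally tangent to the fibers of a submersion, and we call these fibers \emph{plaques}.
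A dominant rational map is \emph{almost proper} if it restricts to a proper morphism
between dense open subsets.

\subsection{Basic divisors}
Let $\sG$ be a regular foliation of codimension $q$ on a projective manifold $X$, with
normal bundle $\sN:=T_X/\sG$. We say that a $\Q$-divisor $N$ is \emph{basic} if $c_1(N)$
lies in the image of
\[
H^1(X,\sN^*)\to H^1(X,\Omega^1_X).
\]
An integral divisor is basic if the associated line bundle has a connection along $\sG$.
Thus $c_1(\sN)=K_\sG-K_X$ is basic, by Bott's construction \cite{Bott}. So is any
invariant prime divisor, because the restriction of $df/f$ to $\sG$ is holomorphic for a
local equation $f$.

\begin{lemma}[Bott]\label{lem:bott}
Let $N$ be a basic $\Q$-divisor.
\begin{enumerate}
\item We have $c_1(N)^{q+1}=0$.
\item If $g\colon F\to X$ is a morphism from a projective manifold and $g$ is tangent to
$\sG$, then $g^*N\equiv0$.
\end{enumerate}
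\end{lemma}

\begin{proof}
The sheaf $\wedge^{q+1}\sN^*$ and the map $g^*\sN^*\to\Omega^1_F$ are both zero.
\end{proof}

\subsection{The rationally connected part}\label{ss:rc}
Let $\sG$ be a regular foliation on a projective manifold $X$. Its algebraic part has a
compact leaf by \cite[Lemma 6.2]{DruNef}. The relative maximal rationally connected
fibration of the algebraic part defines a foliation $\sH\subseteq\sG$, which we call the
\emph{rationally connected part} of $\sG$.

Let $\psi\colon Z\to Y$ be the family of leaves of $\sH$, that is, the normalized
universal cycle over the normalization of the corresponding subvariety of the Chow
variety. Let $\beta\colon Z\to X$ be the natural birational morphism, and let $F$ be a
general fiber of $\psi$. The following properties hold.
\begin{enumerate}
\item The map $\varphi:=\psi\circ\beta^{-1}$ is almost proper, $\beta$ is an isomorphism
near $F$, and $F$ is a rationally connected manifold with $K_F\sim K_\sG|_F$. There is a
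foliation $\sE$ on $Y$ with $\sG=\varphi^{-1}\sE$.
\item The divisor $K_\sG-K_\sH$ is pseudo-effective.
\item If $\sH_Z$ is the foliation induced by $\psi$, then $K_{\sH_Z}+B\sim\beta^*K_\sH$
for some effective Weil divisor $B$.
\end{enumerate}
Items (1) and (2) are established in the proof of \cite[Theorem 4.2]{DruSP}, by steps
that do not use the positivity assumption of that theorem. Item (2) rests on the theorems
of Campana--P\u{a}un and Graber--Harris--Starr. For (3), see \cite[Remark 3.12]{AD}.

\subsection{Positivity}
Let $\gamma$ be a movable curve class on a projective manifold. A nonzero torsion-free
sheaf $\sF$ has a finite maximal slope $\mu^{\max}_\gamma(\sF)$, attained by its maximal
destabilizing subsheaf (see \cite{GKP}).

\begin{thm}[{\cite[Theorem 1.1 and proof of Theorem 4.7]{CP}}]\label{thm:cp}
Let $\sF$ be a nonzero foliation on a projective manifold, and let $\gamma$ be a movable
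class with $\mu^{\max}_\gamma(\sF)>0$. Then the maximal destabilizing subsheaf of $\sF$
is an algebraically integrable foliation.
\end{thm}

We use Viehweg's weak positivity theorem in the following form.

\begin{thm}[{\cite[Proposition 4.1]{DruNef}; see also \cite[Theorem 3.4]{CP}}]
\label{thm:wp}
Let $Z\to Y$ be a surjective morphism of projective varieties with connected fibers and
$Z$ smooth. Let $\sH$ be the induced foliation, $F$ a general fiber, and $\Theta$ an
effective $\Q$-divisor on $Z$. If $(F,\Theta|_F)$ is klt and $K_F+\Theta|_F$ is big, then
$K_\sH+\Theta$ is pseudo-effective.
\end{thm}

\begin{rem}\label{rem:wp}
Suppose that $Z$ is only normal, that it is smooth along $F$, and that $\Theta$ is
$\Q$-Cartier. Applying the theorem on a resolution that is an isomorphism over the smooth
locus, we obtain $(K_\sH+\Theta)\cdot D_1\cdots D_{\dim Z-1}\geqslant0$ for all nef
$\Q$-Cartier divisors $D_i$ on $Z$.
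\end{rem}

Finally, we need Nakamaye's theorem for real divisors. The augmented base locus
$\mathbf B_+(H)$ of an $\mathbb R$-divisor $H$ is the stable base locus of $H-A'$, for any
sufficiently small ample $\mathbb R$-divisor $A'$ such that $H-A'$ is a $\Q$-divisor.

\begin{thm}[{\cite[Proposition 1.1 and Theorem 5.7]{ELMNP}}]\label{thm:nakamaye}
Let $H$ be a nef $\mathbb R$-divisor on a projective manifold. If $H$ is not ample, then
$\mathbf B_+(H)$ is not empty, and each of its irreducible components $V$ satisfies
$\dim V\geqslant1$ and $H^{\dim V}\cdot V=0$.
\end{thm}

\section{A criterion for nefness}

The goal of this section is the following foliated version of Miyaoka's theorem.

\begin{prop}\label{prop:nef}
Let $\sG$ be a regular foliation on a projective manifold $X$, and let $N$ be a basic
$\Q$-divisor. If $N-K_\sG$ is nef, then $N$ is nef.
\end{prop}

There is nothing to prove if $\sG=0$, so we assume that $\sG$ has rank $r\geqslant1$. Let
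$V\subseteq X$ be a subvariety, and let $\rho\colon W\to X$ be its normalization. We denote
by $\sG_W$ the foliation on $W$ that agrees with $T_V\cap\sG|_V$ on a dense open set.

The next lemma transfers positivity from $\sG$ to $\sG_W$ when $V$ is a component of a
base locus. It does not require $V$ to be invariant. Its proof uses the graph of the
foliation along a curve, as in the work of Bost \cite{Bost} and of Bogomolov and
McQuillan \cite{BM}.

\begin{lemma}\label{lem:jets}
Let $D$ be a Cartier divisor on $X$, and let $V$ be an irreducible component of the base
locus of $|D|$ (so $V=X$ if $|D|$ is empty). There is a dense open set
$W^\circ\subseteq W$ with the following property. Let $C\subseteq W$ be a smooth
projective curve that meets $W^\circ$ and lies in the locus where $W$ is smooth and
$\sG_W$ is regular. If $D\cdot C\leqslant0$ and $K_\sG\cdot C<0$, then $\sG_W\neq0$ and
\[
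\mu^{\max}(\sG_W|_C)\geqslant\frac{-K_\sG\cdot C}{r+1}.
\]
\end{lemma}

\begin{proof}
Let $\fa$ be the base ideal of $|D|$, let $\sI$ be the ideal of $V$, and let $A$ be an
ample divisor on $X$. Choose $e\geqslant1$ such that $\sI^e\cdot(\sO_X/\fa)$ vanishes at
the generic point of $V$. The sheaves
\[
\sQ_b:=\sI^b\cdot(\sO_X/\fa)\big/\sI^{b+1}\cdot(\sO_X/\fa),\qquad 0\leqslant b<e,
\]
are coherent $\sO_V$-modules. Fix $m$ such that the sheaves
$\mathcal Hom(\rho_*\sO_W,\sQ_b)(mA)$ are globally generated. Since $\rho_*\sO_W$ and
$\sO_V$ agree at the generic point of $V$, we obtain maps
\begin{equation}\label{eq:gen}
(\rho_*\sO_W)(-mA)^{\oplus n_b}\to\sQ_b
\end{equation}
that are surjective at that point. Let $W^\circ$ be a dense open subset of the smooth
locus of $V$ on which these maps are surjective, $\sI^e\cdot(\sO_X/\fa)$ vanishes, and
$T_V\cap\sG|_V$ has constant rank.

Let $C$ be as in the statement, and let $f\colon C\to X$ be the induced morphism. Set
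$\lambda:=\max\{0,\mu^{\max}(\sG_W|_C)\}$, with $\lambda:=0$ if $\sG_W=0$.

\smallskip
\emph{Step 1: leafwise jets.}
The pairs $(c,x)$ such that $x$ lies on the plaque through $f(c)$ form a germ of
submanifold of $C\times X$ along the graph of $f$. Fix $k\geqslant1$, and let
$\Gamma_k\subset C\times X$ be the $k$-th infinitesimal neighborhood of the graph in this
germ. It is a closed subscheme, finite and flat over $C$. Its structure sheaf is filtered
by ideals with successive quotients $\operatorname{Sym}^jf^*\sG^*$, for
$0\leqslant j\leqslant k$. For a coherent sheaf $\sF$ on $X$, set
\[
J(\sF):=(p_C)_*\big(\sO_{\Gamma_k}\otimes p_X^*\sF\big).
\]
The functor $J$ is right exact. Let $\sigma(\sF)$ be the minimal slope of the vector
bundle $J(\sF)/\text{torsion}$, with $\sigma(\sF)=+\infty$ if this bundle is zero. Then:
\begin{enumerate}
\item[(a)] $\sigma(\sF)=+\infty$ if $f(C)$ is not contained in the support of $\sF$;
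\item[(b)] $\sigma(\sF)\geqslant\min\{\sigma(\sF'),\sigma(\sF'')\}$ for every exact
sequence $\sF'\to\sF\to\sF''\to0$.
\end{enumerate}
Item (a) is clear. For (b), take a semistable locally free quotient of $J(\sF)$ of minimal
slope. Either it receives a nonzero map from $J(\sF')$, or it is a quotient of
$J(\sF'')$.

\smallskip
\emph{Step 2: jets on $W$.}
Let $\Gamma'_k\subset C\times W$ be the subscheme defined in the same way from $\sG_W$. A
local submersion defining $\sG$ has constant rank on $W^\circ$. The plaques of $\sG$
therefore cut out the plaques of $\sG_W$ on $W^\circ$ as schemes. Hence
$\Gamma_k\times_XW$ and $\Gamma'_k$ coincide over $C\cap W^\circ$. Since $\Gamma'_k$ is
flat over $C$, its structure sheaf is the quotient of that of $\Gamma_k\times_XW$ by the
$\sO_C$-torsion.

Consequently, for any line bundle $\sL$ on $X$, the bundle
$J(\rho_*\sO_W\otimes\sL)/\text{torsion}$ has a filtration with successive quotients
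$\operatorname{Sym}^j(\sG_W|_C)^*\otimes f^*\sL$, for $0\leqslant j\leqslant k$. This
gives
\begin{equation}\label{eq:W}
\sigma(\rho_*\sO_W\otimes\sL)\geqslant\sL\cdot C-k\lambda.
\end{equation}

\smallskip
\emph{Step 3: jets on $X$.}
Combining \eqref{eq:gen} and \eqref{eq:W} with (a) and (b), we find for every
$j\geqslant0$ that
\[
\sigma\big((\sO_X/\fa)(-jD)\big)\geqslant-mA\cdot C-jD\cdot C-k\lambda
\geqslant-mA\cdot C-k\lambda.
\]
The sheaf $\fa(D)$ is globally generated, so $\fa^j/\fa^{j+1}$ is a quotient of a direct
sum of copies of $(\sO_X/\fa)(-jD)$. Moreover $J(\sO_X)=J(\sO_X/\fa^{k+1})$, because
$\fa$ vanishes along $f(C)$. By (b) again,
\[
\sigma(\sO_X)\geqslant-mA\cdot C-k\lambda.
\]
On the other hand, $J(\sO_X)$ is a vector bundle of rank $\binom{k+r}{r}$ and degree
$\binom{k+r}{r+1}K_\sG\cdot C$. Its slope is at least its minimal slope, and thus
\[
\frac{k}{r+1}\,K_\sG\cdot C\geqslant-mA\cdot C-k\lambda.
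\]
The integer $m$ does not depend on $k$. Letting $k$ tend to infinity, we obtain
$\lambda\geqslant-K_\sG\cdot C/(r+1)>0$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nef}]
Set $M:=N-K_\sG$, and let $A$ be an ample divisor. Suppose that $N$ is not nef. Then
$H:=N+tA$ is nef but not ample for some real number $t>0$. Let $V$ be an irreducible
component of $\mathbf B_+(H)$, let $W$ be its normalization, and set $d:=\dim W$. Choose a
small $\eta>0$ with $t-\eta$ rational. If $D$ is a sufficiently divisible multiple of
$H-\eta A$, then $V$ is a component of the base locus of $|D|$.

By Theorem \ref{thm:nakamaye}, we have $d\geqslant1$ and $l:=\nu(H|_W)\leqslant d-1$.
Consider the curve classes
\[
\gamma_i:=H^{l-i}\cdot A^{d-1-l+i},\qquad0\leqslant i\leqslant l,
\]
on $W$, and set $\gamma:=\gamma_0$. The same products define movable classes on any
resolution of $W$. These have degree zero on exceptional divisors, so slopes may be
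computed either on $W$ or on a resolution. We have $H\cdot\gamma=0$ and
$A\cdot\gamma>0$. Therefore
\begin{equation}\label{eq:neg}
D\cdot\gamma<0\qquad\text{and}\qquad K_\sG\cdot\gamma=(H-tA-M)\cdot\gamma<0.
\end{equation}

Let $\varepsilon>0$ be small, with $t+\varepsilon$ rational. Then $H+\varepsilon A$ is an
ample $\Q$-divisor, and $(H+\varepsilon A)^{d-1}$ is a positive multiple of
\[
\gamma(\varepsilon):=\gamma+\sum_{i=1}^lc_i\varepsilon^i\gamma_i
\]
for some constants $c_i>0$. Let $C\subseteq W$ be a general complete intersection of large
multiples of $H+\varepsilon A$, with $C=W$ if $d=1$. By \eqref{eq:neg}, Lemma
\ref{lem:jets} applies to $C$. By the restriction theorem of Mehta--Ramanathan and Flenner
\cite{Fle}, the Harder--Narasimhan filtration of $\sG_W$ restricts to that of $\sG_W|_C$.
We conclude that
\[
\frac{-K_\sG\cdot\gamma(\varepsilon)}{r+1}
\leqslant\mu^{\max}_{\gamma(\varepsilon)}(\sG_W)
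\leqslant\mu^{\max}_\gamma(\sG_W)+\sum_{i=1}^lc_i\varepsilon^i\mu^{\max}_{\gamma_i}(\sG_W).
\]
Letting $\varepsilon$ tend to $0$ gives $\mu^{\max}_\gamma(\sG_W)>0$.

By Theorem \ref{thm:cp}, there exist a resolution $W'\to W$ and an algebraically
integrable foliation $\sF$ on $W'$, tangent to $\sG$, such that $K_\sF\cdot\gamma<0$.
After blowing up further, we may assume that $\sF$ is induced by a morphism with connected
fibers. Let $F$ be a general fiber. By Lemma \ref{lem:bott}, $N|_F\equiv0$, and hence
$H|_F\equiv tA|_F$ is big. Pick an integer $c>0$ such that $K_F+cH|_F$ is big.

Let $A'$ be any ample $\mathbb R$-divisor on $W'$ such that $cH+A'$ is a $\Q$-divisor.
Then $cH+A'$ is ample, and Theorem \ref{thm:wp} applies to a general effective
$\Theta\sim_\Q cH+A'$. Letting $A'$ tend to $0$, we see that $K_\sF+cH$ is
pseudo-effective. This is impossible, since
$(K_\sF+cH)\cdot\gamma=K_\sF\cdot\gamma<0$.
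\end{proof}

\section{Proofs}

We now prove the results stated in the introduction. All of them follow from the next
theorem, applied to a suitable basic divisor.

\begin{thm}\label{thm:main}
Let $\sG$ be a regular foliation of codimension $q$ on a projective manifold $X$, and let
$h$ be the rank of its rationally connected part. Let $N$ be a basic $\Q$-divisor such
that $M:=N-K_\sG$ is nef. Then $N$ is nef, and
\[
\nu(M)\leqslant h+\nu(N)\leqslant h+q.
\]
\end{thm}

\begin{proof}
The divisor $N$ is nef by Proposition \ref{prop:nef}, and $\nu(N)\leqslant q$ by Lemma
\ref{lem:bott}. We keep the notation of \ref{ss:rc}, and set $n:=\dim X$, $\nu:=\nu(M)$
and $a:=\nu(N)$. Note that $\dim Y=n-h\geqslant q\geqslant a$. Let $A$ be a very ample
divisor on $Z$, and let $L$ be the pull-back to $Z$ of a very ample divisor on $Y$. By
\ref{ss:rc}\,(1) and Lemma \ref{lem:bott}, a general fiber $F$ of $\psi$ satisfies
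\begin{equation}\label{eq:fiber}
K_F+M|_F\equiv N|_F\equiv0.
\end{equation}

\begin{claim}\label{claim}
For $0\leqslant i\leqslant\dim Y-a$, we have $\nu+i\leqslant n$ and
$M^\nu\cdot L^i\cdot A^{n-\nu-i}>0$.
\end{claim}

\begin{proof}
For $i=0$ this is the definition of $\nu$. Suppose that the claim holds for some
$i<\dim Y-a$ and fails for $i+1$. Let $Y_i\subseteq Y$ be the intersection of $i$ general
hyperplane sections, and set $Z_i:=\psi^{-1}(Y_i)$. By Bertini's theorems, these are
normal varieties. Their dimensions are
\[
d:=\dim Y-i>a\qquad\text{and}\qquad p:=n-i=d+h.
\]
In the rest of the proof of the claim, intersection numbers are computed on $Z_i$.

Let $\sH_i$ be the foliation induced by $Z_i\to Y_i$. The singular loci of $Z$ and $\sH_Z$
meet $Z_i$ in codimension at least two, so $K_{\sH_i}\sim K_{\sH_Z}|_{Z_i}$. By
\ref{ss:rc}\,(3),
\begin{equation}\label{eq:B}
K_{\sH_i}+B_i\sim(\beta^*K_\sH)|_{Z_i}\quad\text{for some effective divisor }B_i.
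\end{equation}

\smallskip
\emph{Step 1: $M$ dominates a fixed multiple of $L$.}
Let $\delta\in(0,1]$ be rational. Since the claim holds for $i$, we have
$(M+\delta A)^p\geqslant c\,\delta^{p-\nu}$ with $c>0$. Since it fails for $i+1$, we have
$M^j\cdot L\cdot A^{p-1-j}=0$ whenever $\nu\leqslant j\leqslant p-1$. Hence
$(M+\delta A)^{p-1}\cdot L\leqslant c'\delta^{p-\nu}$. The constants $c$ and $c'$ do not
depend on $\delta$. So there is a rational number $s>0$, independent of $\delta$, with
\[
(M+\delta A)^p>p\,(M+\delta A)^{p-1}\cdot sL.
\]
By Siu's criterion \cite[Theorem 2.2.15]{Laz}, this inequality implies that
$M+\delta A-sL$ is big on $Z_i$. Choose an effective
$\Delta_\delta\sim_\Q M+\delta A-sL$.

\smallskip
\emph{Step 2: weak positivity.}
Assume first that $h\geqslant1$. On a general fiber $F$ of $Z_i\to Y_i$, the multiplicity
of $\Delta_\delta|_F$ at any point is at most its degree, and so at most
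$m:=(M+A)\cdot A^{h-1}\cdot F$. Fix a rational number $0<\varepsilon<\min\{1,1/m\}$. It
does not depend on $\delta$. All multiplicities of $\varepsilon\Delta_\delta|_F$ are less
than $1$, so $(F,\varepsilon\Delta_\delta|_F)$ is klt by
\cite[Proposition 9.5.13]{Laz}. Add to $\varepsilon\Delta_\delta$ a general effective
$\Q$-divisor in the ample class $(1-\varepsilon)(M+\delta A)$. This yields an effective
\[
\Theta\sim_\Q M+\delta A-\varepsilon sL
\]
such that $(F,\Theta|_F)$ is klt. By \eqref{eq:fiber}, $K_F+\Theta|_F\equiv\delta A|_F$ is
ample. Remark \ref{rem:wp} now gives
\begin{equation}\label{eq:wp}
(K_{\sH_i}+M+\delta A-\varepsilon sL)\cdot\gamma\geqslant0
\end{equation}
for every product $\gamma$ of $p-1$ nef divisors on $Z_i$. If $h=0$, then $K_{\sH_i}=0$,
and \eqref{eq:wp} holds with $\varepsilon=1$ by Step 1.

\smallskip
\emph{Step 3: choice of a curve class.}
For $0\leqslant b\leqslant d$, set $u_b:=N^b\cdot L^{d-b}\cdot A^h\geqslant0$. We have
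$u_0>0$, and $u_d=0$ because $d>\nu(N)$. Pick $b$ with $u_b>0$ and $u_{b+1}=0$, and set
\[
\gamma:=N^b\cdot L^{d-b-1}\cdot A^h.
\]
Then $N\cdot\gamma=0$ and $L\cdot\gamma>0$. Since $Z_i$ has class $L^i$, the image of
$\gamma$ in $Z$ is a product of nef divisors. By \ref{ss:rc}\,(2), it follows that
$\beta^*(K_\sG-K_\sH)\cdot\gamma\geqslant0$. Together with \eqref{eq:B}, this gives
\[
(K_{\sH_i}+M)\cdot\gamma\leqslant(K_\sG+M)\cdot\gamma=N\cdot\gamma=0.
\]
From \eqref{eq:wp} we deduce that
$\varepsilon s\,L\cdot\gamma\leqslant\delta\,A\cdot\gamma$ for all rational
$\delta\in(0,1]$. This contradicts $L\cdot\gamma>0$, and the claim is proved.
\end{proof}

For $i=\dim Y-a$, the claim reads $\nu+(n-h)-a\leqslant n$. This is the inequality
$\nu(M)\leqslant h+\nu(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Apply Theorem \ref{thm:main} to $N:=K_\sG-K_X$, so that $M=-K_X$. It shows that
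$\det(T_X/\sG)$ is nef. With $\varphi$ and $\sE$ as in \ref{ss:rc}, it also gives
\[
\operatorname{rank}\sE=\dim X-q-h\leqslant\dim X-\nu(-K_X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniruled}]
The general fibers of $\varphi$ have dimension $h\geqslant\nu(-K_X)-q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:boundary}]
The divisor $N:=K_\sG-K_X-\Delta$ is basic, and $N-K_\sG$ is nef and big. Theorem
\ref{thm:main} gives $\dim X\leqslant h+q$, so $\sG$ coincides with its rationally
connected part. A regular foliation with a compact rationally connected leaf is induced by
a smooth morphism \cite[Corollary 2.11]{Hor07}. All its fibers are rationally connected,
since this property is invariant in smooth projective families.
\end{proof}

\begin{rem}
The bound in Theorem \ref{thm:intro} is attained for all values of $\dim X$ and
$\nu(-K_X)$. Indeed, let $X$ be the product of a Fano manifold and an abelian variety, and
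let $\sG$ be tangent to the second factor. The bound is also attained by foliations with
transcendental leaves. Let $E$ be an elliptic curve, and consider the vector field
$\partial_z+\alpha x\partial_x$ on $X=E\times\mathbb P^1$, with $\alpha\in\mathbb C$ very
general. It defines a regular foliation whose general leaves are Zariski dense, and
$\operatorname{rank}\sE=1=\dim X-\nu(-K_X)$.
\end{rem}

\end{document}
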